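\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbK}{\mathbb K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\simq}{\sim_{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\SL}{SL}

\title{K-semistable reduction of del Pezzo surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odaka, Spotti and Sun found the K-semistable limits of complex del Pezzo surfaces by means of Gromov--Hausdorff compactness. The later algebraic theory of such limits is also confined to characteristic $0$.

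We prove that a non-singular del Pezzo surface of degree at most $4$ over any discretely valued field acquires K-semistable reduction after a finite extension. Mixed characteristic and residue characteristics $2$ and $3$ are allowed. We classify the K-semistable Du Val del Pezzo surfaces of these degrees over every algebraically closed field, and we obtain projective K-moduli spaces over $\bbZ$ in degrees $3$ and $4$. We also prove Martinez-Garcia's conjecture on the K-stability of non-singular del Pezzo surfaces in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction and definitions}
K-stability selects distinguished degenerations of Fano varieties. In this article $k$ is an algebraically closed field of characteristic $p\geq 0$. A \emph{del Pezzo surface} is a normal projective klt surface $X$ with $L=-K_X$ ample. Its \emph{degree} is $d=L^2$.

\begin{dfn}
Let $(\calX,\calL)$ be a normal ample test configuration of $(X,L)$, compactified trivially over $\infty\in\bbP^1$ (see \cite{BHJ}). Its \emph{Donaldson--Futaki invariant} is
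$$\DF(\calX,\calL)=\frac{K_{\calX/\bbP^1}\cdot\calL^2}{d}+\frac{2\calL^3}{3d}.$$
The surface $X$ is \emph{K-semistable} if this number is always non-negative. It is \emph{K-polystable} (resp.\ \emph{K-stable}) if, in addition, $\DF$ vanishes only on product (resp.\ trivial) test configurations.
\end{dfn}

Tian \cite{Tian} determined which non-singular complex del Pezzo surfaces are K\"ahler--Einstein; an algebraic treatment is in \cite{PW}. Their limits were described by Mabuchi and Mukai \cite{MM} for $d=4$, and by Odaka, Spotti and Sun \cite{OSS} for all $d\leq 4$. These are the degrees in which there are moduli. In characteristic $0$, K-semistable limits are now known to exist in all dimensions \cite{LXZ}.

Xu and Zhuang \cite{XZ} ask whether this theory extends to positive characteristic and to $\bbZ$. The arithmetic case also matters for heights, where models with K-semistable fibres are expected to minimise the Arakelov K-energy (see \cite{HO}). In characteristic $p$ the starting point is the following result.

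\begin{thm}[Martinez-Garcia \cite{MG}]\label{thm:MG}
Let $X$ be a non-singular del Pezzo surface of degree $d\leq 4$ over $k$. Then $(X,\frac23D)$ is log canonical for every effective $D\simq -K_X$. In particular $X$ is K-semistable.
\end{thm}

The same article conjectures a complete classification in the non-singular case. To study families one must also treat singular surfaces. Our first result supplies the ones that are needed. Below, $a_i$ always denotes a form of degree $i$ in $s,t$.

\begin{thm}\label{thm:list}
The following hold over $k$.
\begin{itemize}
\item[(i)] A Du Val del Pezzo surface of degree $d\leq4$ is K-semistable if and only if each of its singular points has type $A_n$ with $d(n+1)\leq 9$, or type $D_4$ with $d=1$.
\item[(ii)] Let $g\neq 0$ be a binary octic whose roots have multiplicity at most $4$. Then the surface of degree $2$
\begin{equation}\label{eq:octic}
\{u_1u_2=g(s,t)\}\subset\bbP(1,1,4,4)
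\end{equation}
is K-semistable.
\item[(iii)] Consider the surface of degree $1$
\begin{equation}\label{eq:conicbundle}
\{y^2+(a_1x+a_3)y=a_2x^2+a_4x+a_6\}\subset\bbP(1,1,2,3).
\end{equation}
Suppose that the plane conic $y^2+a_1y=a_2$ is smooth, and that every singular point of the surface other than $(0:0:1:0)$ has type $A_n$ or $D_4$. Then the surface is K-semistable.
\end{itemize}
\end{thm}

These surfaces suffice to fill in every family.

\begin{thm}[Main Theorem]\label{thm:main}
Let $R$ be any discrete valuation ring, with fraction field $K$, and let $X$ be a smooth del Pezzo surface of degree $d\leq 4$ over $K$. There are a finite extension $K'/K$, a discrete valuation ring $R'$ of $K'$ dominating $R$, and a flat projective model $\calX/R'$ of $X_{K'}$ with the following properties. The divisor $-2K_{\calX/R'}$ is Cartier and ample, and the geometric special fibre is one of the K-semistable surfaces of Theorem \ref{thm:list}.
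\end{thm}

The special fibre may be peculiar to its characteristic. For instance, $w^2=x^3y+y^3z+z^3x$ is a K-semistable model over $\bbZ_2$. Its special fibre is a purely inseparable double plane with seven $A_1$ points.

\begin{cor}\label{cor:numberfield}
After a finite extension, a smooth del Pezzo surface of degree at most $4$ over a number field has a $\bbQ$-Gorenstein projective model over the ring of integers all of whose geometric fibres are K-semistable.
\end{cor}

\begin{cor}\label{cor:moduli}
A del Pezzo surface of degree $3$ (resp.\ $4$) over $k$ is K-semistable if and only if it is a GIT semistable cubic surface (resp.\ the base locus of a GIT semistable pencil of quadrics in $\bbP^4$).
\end{cor}

Thus the two GIT quotients, which are projective over $\bbZ$ by \cite{Ses}, are K-moduli spaces in all characteristics at once. No smoothability is assumed in Corollary \ref{cor:moduli}.

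Finally, we prove the conjecture of \cite{MG}. That conjecture covers $\bbP^2$, so ``K-stable'' there has the meaning of ``K-polystable'' here.

\begin{cor}\label{cor:smooth}
A non-singular del Pezzo surface over $k$ is K-polystable if and only if it is not the blow-up of $\bbP^2$ in one or two points. It is K-stable if and only if $d\leq5$.
\end{cor}

In degrees $1$ and $2$ we prove the existence of limits only. We do not prove their uniqueness up to S-equivalence, and we do not construct a moduli space in these two degrees.

\subsection{Organisation of the article and techniques used}
Section \ref{sec:tools} contains the tools. Sections \ref{sec:4} to \ref{sec:1} prove Theorems \ref{thm:list} and \ref{thm:main}, one degree at a time. Section \ref{sec:cor} proves the corollaries.

Over $\mathbb C$, the surfaces in Theorem \ref{thm:list} come from \cite{OSS}, as does the idea of correcting a GIT quotient at one bad point when $d\leq2$. Stability thresholds of complex Du Val del Pezzo surfaces were computed case by case by Denisova (see \cite{Den}). We use the flag method of Abban and Zhuang \cite{AZ1} and a refinement of their estimate by Seshadri constants \cite{AZ2}. Combined with the Geiser and Bertini involutions, this reduces most singular points to a single numerical inequality (Lemma \ref{lem:An}). No classification of configurations of curves is needed.

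For Theorem \ref{thm:main} we cannot reduce to GIT for branch curves, since squares and cubes cannot be completed when $p=2,3$. We minimise the full equations instead, in the spirit of \cite{Tate,Kol,AFK}. The groups involved are not reductive, but the relevant orbits are closed, and this is enough for minima to exist. When $d\leq2$, a second minimisation replaces the one bad reduction by \eqref{eq:octic} or \eqref{eq:conicbundle}. We use neither resolution nor the minimal model program for threefolds.

\section{Basic Tools}\label{sec:tools}
\subsection{The valuative criterion}
Let $v$ be a non-trivial divisorial valuation over $X$, with log discrepancy $A(v)$. For $m$ sufficiently divisible, a basis $s_1,\dots,s_N$ of $H^0(X,mL)$ gives a \emph{basis type divisor} $\frac1{mN}\sum\{s_i=0\}$. The value of $v$ on such divisors is largest when the basis is compatible with the filtration defined by $v$. This largest value has a limit $S(v)$ as $m\to\infty$, and
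$$S(\ord_E)=\frac1d\int_0^\infty\vol(L-tE)\,dt$$
(see \cite{BJ}). Put $\beta=A-S$. We write $S(E)$ for $S(\ord_E)$, and similarly for $A$ and $\beta$.

In characteristic $0$ the following criterion is due to Fujita and Li \cite{Fuj,Li}. The proof below uses only the formalism of \cite{BHJ}.

\begin{lem}\label{lem:valuative}
\mbox{}
\begin{itemize}
\item[(i)] If $\beta(v)\geq0$ for all $v$, then $X$ is K-semistable. If $\beta(v)>0$ for all $v$, then $X$ is K-stable.
\item[(ii)] Suppose that $\beta\geq0$, and that each $v$ with $\beta(v)=0$ is toric for some toric structure on $X$. Then $X$ is K-polystable.
\item[(iii)] Suppose that $\beta(E)<0$, where $E$ is toric or is an exceptional curve of the minimal resolution. Then $X$ is not K-semistable.
\end{itemize}
\end{lem}
\begin{proof}
Let $\sum b_iE_i$ be the central fibre of $(\calX,\calL)$, and let $z$ be the coordinate on the base. The valuation $b_i^{-1}\ord_{E_i}$ is the Gauss extension of a divisorial or trivial valuation $v_i$ of $k(X)$. Hence $E_i$ has log discrepancy $b_i(A(v_i)+1)$ over $X\times\mathbb A^1$. For the trivial valuation we set $A=S=0$.

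Let $b_i\varphi_i$ be the coefficient of $E_i$ in the difference between $\calL$ and the pull-back of $L$. Then
$$K_{\calX/\bbP^1}+\calL\simq\sum b_i\big(A(v_i)+\varphi_i+1-b_i^{-1}\big)E_i.$$
For $s\in H^0(mL)$ put $\chi_i(s)=v_i(s)+m\varphi_i$ and $\chi=\min\chi_i$. The section $z^{-\lambda}s$ of $m\calL$ is regular over $\mathbb A^1$ exactly when $\lambda\leq\chi(s)$. So the mean of $\chi/m$ on a compatible basis tends to $\bar\chi=\calL^3/3d$. The numbers $p_i=b_iE_i\cdot\calL^2/d$ are positive with sum $1$, and we obtain
\begin{equation}\label{eq:DF}
\DF(\calX,\calL)=\sum p_i\Big(\beta(v_i)+\big(S(v_i)+\varphi_i-\bar\chi\big)+\big(1-b_i^{-1}\big)\Big).
\end{equation}
The middle term is non-negative because $\chi_i\geq\chi$.

We claim that it is positive for $i=1$ if there is a second component $E_2$. By ampleness there is $s\in H^0(m_0L)$ with $\chi_1(s)\geq\chi_2(s)+1$. For large $j$, lift a basis of eigenvectors of $H^0(E_2,jm_0\calL)$. This gives a subspace $U\subset H^0(jm_0L)$ of dimension at least $cj^2$, with $c>0$, on which $\chi=\chi_2$. On $s^jU$ we have $\chi_1\geq\chi+j$. Hence the total weights of $\chi_1$ and $\chi$ in degree $2jm_0$ differ by at least $cj^3$, which proves the claim.

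Suppose $\beta\geq0$. Then $\DF\geq0$. Equality forces an integral central fibre with $\beta(v_1)=0$, and the test configuration is then defined by the Rees algebra of $v_1$. This proves (i) and (ii).

In (iii) the surface extracting $E$ is of Fano type, so the Rees algebra of $E$ is finitely generated by the minimal model program for surfaces \cite{Tan}. It defines a test configuration with integral central fibre, and \eqref{eq:DF} gives $\DF=\beta(E)$.
\end{proof}

\subsection{Local estimates}
Let $E$ be a smooth curve on a normal $\bbQ$-factorial surface $Y$. We assume that either $Y=X$, or $Y\to X$ is a projective birational morphism with exceptional locus $E$. Let $q\in E$ be a point at which $(Y,E)$ is plt, with different $(1-\frac1{r_q})q$. In our applications $q$ is a toric singularity of index $r_q$, and $r_q=1$ at smooth points.

Write the pull-back of an effective $D\simq L$ as $aE+D'$, with $E\not\subset\operatorname{Supp}D'$. The closure of the set of points $(a,(D'\cdot E)_q)$ is the Okounkov body $\Delta_q$. It is convex, of area $d/2$. Let $L-tE=Z_t+N_t$ be the Zariski decomposition. By \cite[Theorem 6.4]{LM}, the slice of $\Delta_q$ over $t$ is the interval
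\begin{equation}\label{eq:slice}
\big[(N_t\cdot E)_q,\ (N_t\cdot E)_q+Z_t\cdot E\big].
\end{equation}
If $q$ is singular, one applies that theorem on the minimal resolution, which only shears the body. Denote the barycentre of $\Delta_q$ by $(S(E),S_q)$. Adding the midpoints of the slices at two points gives
\begin{equation}\label{eq:twopoints}
S_q+S_{q'}\leq\big(L-S(E)E\big)\cdot E\qquad\text{for }q\neq q'.
\end{equation}

\begin{lem}[cf.\ \cite{AZ1}]\label{lem:AZ}
If the centre of $v$ on $Y$ contains $q$, then
$$\beta(v)\geq\beta(E)\,v(E)+(1-r_qS_q)\,A_{Y,E}(v).$$
Here $A_{Y,E}(v)>0$ unless $v$ is a multiple of $\ord_E$.
\end{lem}
\begin{proof}
Two filtrations of a vector space have a common compatible basis. Choose a basis of $H^0(mL)$ compatible with $v$ and with the flag $q\in E$, and let $D$ be its divisor. As $m\to\infty$, we have $v(D)\to S(v)$ and $(a,(D'\cdot E)_q)\to(S(E),S_q)$. Inversion of adjunction holds for surfaces in all characteristics \cite{Tan}, and it gives $v(D')\leq r_q(D'\cdot E)_qA_{Y,E}(v)$. Now use $A(v)=A_{Y,E}(v)+A(E)v(E)$. The last assertion is the plt condition.
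\end{proof}

\begin{dfn}
A point $P\in X$ is \emph{good} if there is $E$ as above whose image contains $P$, such that $\beta(E)\geq0$ and $r_qS_q\leq1$ for all $q\in E$ over $P$. It is \emph{strictly good} if we may also take $\beta(E)>0$.
\end{dfn}

By Lemmas \ref{lem:valuative} and \ref{lem:AZ}, \emph{a surface all of whose points are good is K-semistable}. Moreover, $\beta(v)>0$ if the centre of $v$ is a strictly good point.

Part (i) of the next lemma is essentially the surface estimate of \cite{AZ2}. Part (iii) is the argument of \cite{Liu}.

\begin{lem}\label{lem:convex}
Let $E$ be exceptional, and put $e=-E^2$. Suppose that $L-\varepsilon E$ is nef for some $\varepsilon>0$, and put $\tau=d/(e\varepsilon)\geq\varepsilon$.
\begin{itemize}
\item[(i)] We have $S(E)\leq(\varepsilon+\tau)/3$ and $S_q\leq d/(3\varepsilon)$.
\item[(ii)] Suppose $N_t\geq(t-\varepsilon)\Gamma$ for $t\geq\varepsilon$, with $\Gamma$ effective. If $\rho\geq0$ and $\rho\geq e-\sum_{q'\neq q}(\Gamma\cdot E)_{q'}$, then
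$$S_q\leq\frac{e\varepsilon(2\tau-\varepsilon)+\rho(\tau-\varepsilon)^2}{3\tau}.$$
If $\tau>\varepsilon$ and $N\simq L-\tau E$ is effective, one may take $\Gamma=N/(\tau-\varepsilon)$.
\item[(iii)] We have $S(E)\geq\frac23\sqrt{d/e}$. Equality implies that $L-\sqrt{d/e}\,E$ is nef.
\end{itemize}
\end{lem}
\begin{proof}
Over $[0,\varepsilon]$ the body $\Delta_q$ is the triangle with vertices $(0,0)$, $(\varepsilon,0)$, $(\varepsilon,e\varepsilon)$. This triangle carries the fraction $\varepsilon/\tau$ of the area. The remainder $\Delta'$ has area $e\varepsilon(\tau-\varepsilon)/2$, and its width is a concave function of $t$ starting at $e\varepsilon$. Compare it with the linear function having the same initial value and integral. Their difference changes sign at most once, from positive to negative. So the mean of $t-\varepsilon$ on $\Delta'$ is at most $(\tau-\varepsilon)/3$. This gives the bound on $S(E)$.

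In (ii), formula \eqref{eq:slice} shows that the affine function $e\varepsilon+\rho(t-\varepsilon)-y$ is non-negative on $\Delta'$. Its value at $(\varepsilon,0)$ is $e\varepsilon$. On a plane convex body, the mean of a non-negative affine function is at least a third of its maximum. Hence the mean of $y$ on $\Delta'$ is at most $(2e\varepsilon+\rho(\tau-\varepsilon))/3$. Averaging with the triangle gives the inequality in (ii). The case $\Gamma=0$, $\rho=e$ completes (i).

The divisor $N$ is orthogonal to the nef and big class $L-\varepsilon E$. So it does not contain $E$, and
$$L-tE=\tfrac{\tau-t}{\tau-\varepsilon}(L-\varepsilon E)+\tfrac{t-\varepsilon}{\tau-\varepsilon}N$$
is the Zariski decomposition. Finally, (iii) follows by integrating $\vol(L-tE)\geq d-et^2$.
\end{proof}

To verify nefness we use the following remark. If some effective divisors $D_i\simq L$ have finite intersection and satisfy $\ord_E(D_i)\geq\varepsilon$, then $L-\varepsilon E$ is nef. In particular, if $|mL|$ is base point free and $E$ lies over $P$, we may take
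\begin{equation}\label{eq:bpf}
\varepsilon=\ord_E(\fm_P)/m.
\end{equation}

\begin{lem}\label{lem:easy}
Suppose that $|mL|$ is base point free and $md\leq3$. Then smooth points of $X$ are strictly good and $A_1$ points are good.
\end{lem}
\begin{proof}
Blow up the point and apply Lemma \ref{lem:convex}(i) with $\varepsilon=1/m$. Then $S_q\leq1$. At a smooth point $e=1$ and $S(E)\leq\frac43<2=A(E)$. At an $A_1$ point $e=2$ and $S(E)\leq\frac56<1=A(E)$.
\end{proof}

Let $P$ be an $A_n$ point, with formal equation $\xi\eta=\zeta^{n+1}$. Its \emph{middle divisor} $E$ is the toric divisor with weights proportional to $(n+1,n+1,2)$. For odd $n$ it is the middle curve of the minimal resolution, and $A(E)=1$. For even $n$ it is obtained by blowing up the middle node, and $A(E)=2$. In both cases
$$\ord_E(\fm_P)=\ord_E(\zeta)=A(E),\qquad eA(E)^2=\frac4{n+1}.$$
For $n\geq2$ the surface $Y$ has two singular points on $E$, one for each plane of the tangent cone at $P$. Both have index $r=(n+1)A(E)/2\geq2$.

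\begin{lem}\label{lem:An}
Let $P$ be an $A_n$ point with $n\geq2$ and middle divisor $E$. Suppose that an automorphism of $X$ fixes $P$ and exchanges the two planes of its tangent cone. Suppose also that $L-cA(E)E$ is nef, where $c>0$ and
$$c+\frac{d(n+1)}{4c}\leq3.$$
Then $P$ is good.
\end{lem}
\begin{proof}
Lemma \ref{lem:convex}(i) gives $S(E)\leq A(E)$. By \eqref{eq:twopoints}, $S_q+S_{q'}\leq eA(E)=2/r\leq1$ for all $q\neq q'$. This settles the smooth points of $Y$. At the two singular points the values of $S_q$ agree by symmetry, so they are at most $1/r$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $X$ be K-semistable. If $X$ is Du Val and $d\leq4$, its singularities are as in Theorem \ref{thm:list}(i). If $d\geq3$, then $X$ is Du Val.
\end{lem}
\begin{proof}
Extract one exceptional curve $E$ of the minimal resolution. Lemmas \ref{lem:valuative}(iii) and \ref{lem:convex}(iii) give
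\begin{equation}\label{eq:volume}
eA(E)^2\geq 4d/9.
\end{equation}
At a Du Val point $A(E)=1$. The $j$-th curve of an $A_n$ chain has $e=\frac{n+1}{j(n+1-j)}$. The central curves of $D_n$, $E_6$, $E_7$, $E_8$ have $e=\frac1{n-2},\frac16,\frac1{12},\frac1{30}$. Together with the bound $n\leq8$ given by the Picard number, this proves the first assertion.

At a point which is not Du Val, take $E$ with self-intersection $-b\leq-3$ on the resolution. Then $A(E)\leq2/b$ and $e\leq b$. If $d\geq3$, inequality \eqref{eq:volume} is an equality with $d=b=e=3$. So $Y$ is smooth along $E$, and $L-E$ is nef. We have $(L-E)^2=0$ and $K_Y\cdot(L-E)=-4$. Since $Y$ is of Fano type, $L-E$ is semiample, hence numerically twice the fibre of a ruling. This contradicts $(L-E)\cdot E=3$.
\end{proof}

\subsection{Minimal equations}\label{sec:minimal}
In every characteristic, a Du Val del Pezzo surface of degree $d\leq4$ has equations of the shape shown in Table \ref{tab:eq} (see \cite{Dem,HW}). The coefficients form an affine space on which the group $G$ acts. In the table, $h,r,\ell,c$ range over forms of the appropriate degrees in the variables of weight $1$.

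\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|}
\hline
$d$&Equations&Generators of $G$\\ \hline\hline
$4$&quadrics $f=g=0$ in $\bbP^4$&$\SL_5\times\SL_2$\\ \hline
$3$&a cubic $f=0$ in $\bbP^3$&$\SL_4$\\ \hline
$2$&$w^2+Qw=F$ in $\bbP(1,1,1,2)$&$\SL_3$, $w\mapsto w+h$\\ \hline
$1$&$y^2+(a_1x+a_3)y=x^3+a_2x^2+a_4x+a_6$&$\SL_2$, $x\mapsto x+r$,\\
&in $\bbP(1,1,2,3)$&$y\mapsto y+\ell x+c$\\ \hline
\end{tabular}
\smallskip
\caption{Equations and changes of coordinates.}\label{tab:eq}
\end{table}

The equations can also be rescaled without changing the surface. Under rescaling, $f$, $g$ and $Q$ have weight $1$, the quartic $F$ has weight $2$, and $a_i$ has weight $i$.

Let $R$, $K$ and $X$ be as in Theorem \ref{thm:main}. Extend the valuation to $\overline K$. Let $(\bbK,\val)$ be the completion, with valuation ring $\calO$ and residue field $k$. A bar denotes reduction to $k$.

\begin{lem}\label{lem:closed}
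The $G$-orbit of an equation of $X_\bbK$ is Zariski closed.
\end{lem}
\begin{proof}
The equations which do not define a smooth surface form a hypersurface. For $d=3,4$ this is the classical discriminant. For $d\leq2$, a singular point varies in a threefold and imposes four independent affine conditions. So the incidence variety is irreducible, of dimension one less than the space of equations. It is generically finite over its image, because singular Du Val surfaces exist.

The group $G$ is connected and has no characters, so the equation of this hypersurface is invariant. A smooth del Pezzo surface of degree at most $4$ has finitely many automorphisms. Hence all orbits in a non-zero level set of the invariant have dimension $\dim G$, and so they are closed.
\end{proof}

\begin{lem}\label{lem:attained}
Let $Z$ be a closed subvariety of an affine space over $\bbK$, whose set $Z(\calO)$ of integral points is non-empty. Let $\phi_i$ be finitely many regular functions with no common zero in $Z(\calO)$, and let $w_i$ be positive integers. Then $\min_i\val(\phi_i)/w_i$ attains a finite maximum on $Z(\calO)$.
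\end{lem}
\begin{proof}
The set $Z(\calO)$ is affinoid. On an affinoid, the maximum of the absolute values of finitely many functions attains its minimum \cite[7.3.4, Lemma 7]{BGR}. Apply this to suitable powers of the $\phi_i$.
\end{proof}

Call an equation of $X_\bbK$ \emph{minimal} if it is integral and no integral $G(\bbK)$-translate has all coefficients reducing to zero. Minimal equations exist: apply Lemma \ref{lem:attained} to the coefficients on the orbit of an integral equation, with the weights above, and then rescale. Every integral translate of a minimal equation is minimal.

We use two ways of changing the reduction. First, any element of $G(k)$ lifts to $G(\calO)$. Secondly, let $\lambda$ be a diagonal one-parameter subgroup of $G$, and let $\varpi\in\bbK$ have sufficiently small positive valuation.

\begin{lem}\label{lem:move}
Suppose that every non-zero coefficient of the reduction has non-negative $\lambda$-weight. Then translation by $\lambda(\varpi)$ gives an integral equation, whose reduction retains exactly the coefficients of weight zero. In particular, for a minimal equation these weights cannot all be positive.
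\end{lem}
\begin{proof}
A coefficient of weight $j$ is multiplied by $\varpi^j$. The finitely many coefficients of positive valuation keep positive valuation.
\end{proof}

It suffices to construct the model of Theorem \ref{thm:main} over $\calO$ by these operations. Indeed, $G(\overline K)$ is dense in $G(\bbK)$ and the two fields have the same value group. So the same special fibre is obtained from an equation over a finite extension $K'$. We then take $R'=K'\cap\calO$.

All our models are weighted complete intersections with $-K=\calO(1)$ and with $\calO(2)$ invertible. They are flat because their special fibres are complete intersections.

\section{del Pezzo surfaces of degree 4}\label{sec:4}
\subsection{Proof of Theorem \ref{thm:list} in degree $4$}
Here and in the next sections, necessity in Theorem \ref{thm:list}(i) is Lemma \ref{lem:necessary}. So let $X$ have only $A_1$ points.

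\begin{lem}
There are base point free pencils of conics $|B_1|$ and $|B_2|$ on $X$ with $B_1+B_2\sim L$.
\end{lem}
\begin{proof}
On the minimal resolution, $K^\perp$ is the root lattice $D_5$, with roots $\pm e_i\pm e_j$. The conic classes are $-\frac12K\pm e_i$. The $(-2)$-curves are mutually orthogonal roots, so their pairs of indices are equal or disjoint. Hence some index $i$ does not occur. The two conic classes with this index are effective, trivial on the $(-2)$-curves and non-negative on all $(-1)$-classes. They are therefore nef, and define conic fibrations which descend to $X$.
\end{proof}

Let $P\in X$, and let $B_1,B_2$ be the members through $P$. We have $B_i^2=0$ and $B_1\cdot B_2=2$. They share no component, since $L$ is ample.

\emph{Case 1: $P$ is smooth and one of the conics, say $B_1$, is integral.} Take $E=B_1$. Then $\Delta_P=[0,1]\times[0,2]$, so $S(E)=\frac12$ and $S_P=1$. Thus $P$ is strictly good.

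\emph{Case 2: $P$ is smooth and neither conic is integral.} Then two distinct lines pass through $P$. Blow up $P$, so that $e=\varepsilon=1$, $\tau=4$ and $S(E)\leq\frac53<2$. Given $q\in E$, the strict transform $M$ of one of the lines misses $q$. Since $(L-tE)\cdot M=1-t$ and $M^2\geq-2$, we have $N_t\geq\frac{t-1}2M$. Lemma \ref{lem:convex}(ii) with $\rho=\frac12$ gives $S_q\leq\frac{23}{24}$. Thus $P$ is strictly good.

\emph{Case 3: $P$ is an $A_1$ point.} Blow it up, so that $e=2$, $\varepsilon=1$, $\tau=2$ and $S(E)\leq1$. The effective divisors $B_1-E$ and $B_2-E$ have sum $N\sim L-2E$, which does not contain $E$. They share no component and have intersection number $0$, so they are disjoint. Each has degree $2$ on $E$. Lemma \ref{lem:convex}(ii) therefore applies with $\rho=0$, and gives $S_q\leq1$.

All points are good, so $X$ is K-semistable.

\subsection{Proof of Theorem \ref{thm:main} in degree $4$}
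Let $(f,g)$ be minimal. Suppose that $\bar f=\bar g=0$ is not a smooth surface at $P=(1:0:0:0:0)$. We may assume that $\bar g$ and $\bar f-x_0\ell$ involve only $x_1,\dots,x_4$, where $\ell$ is a linear form in these variables.

If $\ell=0$, the weights $(-4,1,1,1,1)$ contradict Lemma \ref{lem:move}. So we may take $\ell=x_4$. Suppose that the conic $\bar g|_{x_4=0}$ is not smooth. We may then assume that $\bar g$ has no terms $x_1^2$, $x_1x_2$, $x_1x_3$. For the weights $(-12,-2,3,3,8)$, all terms of $\bar f$ have weight at least $-4$, and all terms of $\bar g$ have weight at least $6$. Adding the weights $(5,-5)$ of $\SL_2$ contradicts Lemma \ref{lem:move} again.

Hence $P$ is an $A_1$ point, and the minimal equation is the required model.

\section{del Pezzo surfaces of degree 3}\label{sec:3}
If a cubic is singular at $P=(1:0:0:0)$, its equation is
\begin{equation}\label{eq:cubic}
x_0f_2(x_1,x_2,x_3)+f_3(x_1,x_2,x_3)=0.
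\end{equation}
The point has type $A_1$ when the conic $f_2$ is smooth. It has type $A_2$ when, in suitable coordinates, $f_2=x_2x_3$ and $x_1^3$ occurs in $f_3$.

\subsection{Proof of Theorem \ref{thm:list} in degree $3$}
By Lemma \ref{lem:easy}, only $A_2$ points remain. The middle divisor has $A(E)=2$, $e=\frac13$ and $r_q\leq3$. The sections $x_2$ and $x_3$ vanish to order $3$ along $E$, and their only common zero on $X$ is $P$. Thus we may take $\varepsilon=\tau=3$. Lemma \ref{lem:convex}(i) gives $S(E)\leq2$ and $S_q\leq\frac13$, so $P$ is good.

\subsection{Proof of Theorem \ref{thm:main} in degree $3$}
Write the reduction of a minimal equation as \eqref{eq:cubic} at a singular point. If $f_2$ is a multiple of $x_3^2$, the weights $(-7,1,1,5)$ contradict Lemma \ref{lem:move}. If $f_2=x_2x_3$ and $x_1^3$ does not occur, so do the weights $(-5,-1,3,3)$. Hence every singular point has type $A_1$ or $A_2$.

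\section{del Pezzo surfaces of degree 2}\label{sec:2}
\subsection{Proof of Theorem \ref{thm:list} in degree $2$}
Let $X$ be Du Val. Since $|L|$ is base point free, Lemma \ref{lem:easy} covers smooth points and $A_1$ points. At an $A_2$ or $A_3$ point, the tangent cone is a product of two distinct linear forms, both monic in $w$. The involution $w\mapsto-w-Q$ exchanges them, also when $p=2$. By \eqref{eq:bpf}, Lemma \ref{lem:An} applies with $c=1$. So $X$ is K-semistable.

Now let $X$ be the surface \eqref{eq:octic}, on which $L=\calO(2)$. It has two points of type $\frac14(1,1)$, given by $s=t=0$. For any other point $P$ we may assume $s=0$ and $t=1$. Let $m\leq4$ be the multiplicity of $s$ in $g$, and put $C=\{s=0\}\simq\frac12L$. If $m\geq1$, then $C=C_1+C_2$ with $C_i=\{s=u_i=0\}$. These two curves meet at a single point, of type $A_{m-1}$ (smooth if $m=1$). Hence
$$L\cdot C_i=\tfrac12,\qquad C_1\cdot C_2=\tfrac1m,\qquad C_i^2=\tfrac14-\tfrac1m.$$

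\emph{Case 1: $m=0$.} Take $E=C$. Then $\Delta_P$ is the triangle with vertices $(0,0)$, $(0,1)$, $(2,0)$. So $S(E)=\frac23$ and $S_P=\frac13$.

\emph{Case 2: $m\geq1$ and $P\in C_1$ is a smooth point of $X$.} Take $E=C_1$. The monomials $u_i^js^at^b$ form a basis compatible with $\ord_E$. Here $s$ has order $1$, $u_1$ has order $m$, and $t,u_2$ have order $0$. Averaging over the two triangles of exponents gives
$$S(E)=\tfrac12\Big(\tfrac{2+m/2}3+\tfrac23\Big)=\tfrac23+\tfrac m{12}\leq1.$$
The action $(u_1,u_2)\mapsto(\lambda u_1,\lambda^{-1}u_2)$ is transitive on the points of $C_1$ with $tu_2\neq0$. At such a point, \eqref{eq:twopoints} gives $2S_P\leq\frac12+\frac34$.

The remaining possibility is $m=1$ and $P=C_1\cap C_2$. Then $u_1,u_2$ are local coordinates at $P$, and $s$ is a unit times $u_1u_2$. The monomial basis is compatible with the flag $P\in C_1$, so $S_P=S(C_2)=\frac34$.

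\emph{Case 3: $m\geq2$ and $P$ is the $A_{m-1}$ point.} Let $E$ be the middle divisor. The sections $u_1,u_2$ of $2L$ have finitely many common zeros and vanish to order $\frac m2A(E)$. So $L-\frac m4A(E)E$ is nef. For $m=3,4$, apply Lemma \ref{lem:An} with $c=\frac m4$ and the involution $u_1\leftrightarrow u_2$.

For $m=2$ we have $e=2$, $\varepsilon=\frac12$, $\tau=2$ and $S(E)\leq\frac56$. Let $N$ be the strict transform of $2C$. It meets $E$ in two points, each with multiplicity $2$. Lemma \ref{lem:convex}(ii) with $\rho=\frac23$ gives $S_q\leq\frac56$.

\emph{Case 4: $P$ is the point $s=t=u_2=0$.} Let $E$ be the $(-4)$-curve over $P$, so $A(E)=\frac12$ and $e=4$. The sections $s^2,t^2$ allow $\varepsilon=\frac12$. Then $\tau=1$ and $S(E)\leq\frac12$. Let $\Gamma$ be the strict transform of $\{u_2=0\}$. Then $\frac12\Gamma\simq L-E$, and $\Gamma|_E$ is the divisor of $g$. It has degree at least $4$ away from any given $q$. Lemma \ref{lem:convex}(ii) with $\rho=0$ gives $S_q\leq1$.

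Up to exchanging $u_1$ and $u_2$, this covers all points. So $X$ is K-semistable.

\subsection{Proof of Theorem \ref{thm:main} in degree $2$}
\begin{lem}\label{lem:firststep2}
There is a minimal equation such that either the reduction has only $A_1$, $A_2$ and $A_3$ points, or $\bar Q$ is a smooth conic and $\bar F=0$.
\end{lem}
\begin{proof}
Start with any minimal equation. Move a singular point of the reduction to $x=y=w=0$, $z=1$, and consider the quadratic part of the equation there. If it defines a smooth conic, the point has type $A_1$. If it is a square, we may assume it is $w^2$. Then the weights $(1,1,-2)$ on $(x,y,z)$ contradict Lemma \ref{lem:move}.

Otherwise we may assume that it is $w(w+y)$. If $x^3z$ occurs in $\bar F$, the point has type $A_2$. If not, remove the term $x^2yz$ from $\bar F$ by adding a multiple of $x^2$ to $w$. Giving $(x,y,w)$ the weights $(1,2,2)$, the leading part of the equation is
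$$w(w+y+\alpha x^2)=\gamma x^4.$$
If $\gamma\neq0$, the point has type $A_3$. If $\gamma=0$, apply Lemma \ref{lem:move} with weights $(0,1,-1)$ on $(x,y,z)$. We obtain a minimal equation with $\bar Q=yz+\alpha x^2$ and $\bar F=0$. The weights $(-2,1,1)$ show that $\alpha\neq0$.
\end{proof}

In the first case we are done. In the second, consider all integral translates for which $\bar Q$ is smooth. They are the integral points of a closed subvariety, once the inverse of the half-discriminant of $Q$ is added as a coordinate. Let $\val(F)$ be the least valuation of a coefficient of $F$. Since $X$ is smooth, $F\neq0$. By Lemma \ref{lem:attained}, we may choose such a translate with $\val(F)$ maximal. Write $F=\pi^2F'$ with $\val(\pi)>0$ and $\val(F')=0$.

\begin{lem}
The restriction $g$ of $\bar F'$ to the conic $\bar Q=0$ is a non-zero binary octic with no root of multiplicity greater than $4$.
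\end{lem}
\begin{proof}
Suppose otherwise. Choose coordinates in which the conic is parametrised by $(x,y,z)=(st,s^2,t^2)$ and $s^5$ divides $g$. A quartic monomial of weight $j$ for $\lambda=(0,1,-1)$ restricts to $s^{4+j}t^{4-j}$. So $\bar F'=\bar Q\bar h+\Phi$, where all monomials of $\Phi$ have positive weight.

The substitution $w\mapsto w+\pi^2h$ preserves $\bar Q$ and replaces $\bar F'$ by $\Phi$. Translation by $\lambda(\varpi)$ then preserves $\bar Q$ and makes $\val(F')$ positive. This contradicts maximality.
\end{proof}

Put $u_1=w/\pi$ and $u_2=(w+Q)/\pi$. Then
$$\calX=\{u_1u_2=F',\ Q=\pi(u_2-u_1)\}\subset\bbP_{\calO}(1,1,1,2,2)$$
has generic fibre $X_\bbK$. Parametrising the conic identifies its special fibre with \eqref{eq:octic}. This proves Theorem \ref{thm:main} for $d=2$.

\section{del Pezzo surfaces of degree 1}\label{sec:1}
We treat the Gorenstein surfaces and the surfaces \eqref{eq:conicbundle} together. Let $X\subset\bbP(1,1,2,3)$ be given over $k$ by
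\begin{equation}\label{eq:sextic}
y^2+(a_1x+a_3)y=a_0x^3+a_2x^2+a_4x+a_6.
\end{equation}
We assume that either $a_0=1$, or $a_0=0$ and the conic $y^2+a_1y=a_2$ is smooth.

The system $|2L|$ is base point free. The pencil spanned by $s,t$ has a single base point $O$, which is smooth if $a_0=1$. If $a_0=0$, then $X$ is locally the $\mu_2$-quotient of the $A_1$ singularity obtained by setting $x=1$. On the blow-up of that singularity, $\mu_2$ acts only on the coordinate normal to the exceptional conic. So the quotient is smooth, also for $p=2$, and $O$ is resolved by one $(-4)$-curve.

Any other point $P$ can be moved to $s=x=y=0$, $t=1$. If $P$ is an isolated singular point at which the quadratic part of the equation is not a square, then $P$ has type $A_n$.

\subsection{Proof of Theorem \ref{thm:list} in degree $1$}
Lemma \ref{lem:easy} covers smooth points and $A_1$ points.

\emph{Case 1: $P=O$ and $a_0=0$.} The $(-4)$-curve has $A(E)=\frac12$. The sections $s,t$ allow $\varepsilon=\tau=\frac12$. So $S(E)\leq\frac13$ and $S_q\leq\frac23$.

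\emph{Case 2: $P$ has type $D_4$.} The central curve has $A(E)=1$, $e=\frac12$, $r_q\leq2$ and $\ord_E(\fm_P)=2$. By \eqref{eq:bpf} we may take $\varepsilon=1$ and $\tau=2$. Thus $S(E)\leq1$, and \eqref{eq:twopoints} gives $S_q\leq\frac12$.

In the remaining cases $P$ has type $A_n$ with $n\geq2$, and $E$ is the middle divisor. The involution $\iota\colon y\mapsto-y-a_1x-a_3$ exchanges the two factors of the quadratic part. So it is enough to find a constant $c$ as in Lemma \ref{lem:An}.

\emph{Case 3: $n\leq3$.} Take $c=\frac12$, by \eqref{eq:bpf}.

\emph{Case 4: $n\geq4$.} We claim that the two factors remain distinct modulo $s$. Otherwise we may assume that the quadratic part is $y(y+\alpha s)$ with $\alpha\neq0$. If $a_0=1$, the term $x^3$ makes $P$ an $A_2$ point. If $a_0=0$, then $s$ divides $a_1$ and $a_2$, and smoothness of the conic shows that $s^2\nmid a_2$. For the weights $(1,2,2)$ on $(x,y,s)$, the leading part is then $y(y+\alpha s)=\gamma sx^2$ with $\gamma\neq0$. This is an $A_3$ point. The claim follows.

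The formal equation at $P$ is therefore $\xi\eta=s^{n+1}$, and $\ord_E(s)=A(E)$. The strict transform of $\{s=0\}$ has class $L-A(E)E$ and self-intersection $1-\frac4{n+1}>0$. It is irreducible or has two components exchanged by $\iota$, so it is nef. For $n\leq7$ we may thus take $c=1$.

If $a_0=0$, the half-discriminant of the conic \eqref{eq:conicbundle} in $x,y$ is a form of degree $8$ in $s,t$. It vanishes to order exactly $n+1$ at $s=0$, so $n\leq7$. There remains only $a_0=1$ and $n=8$.

In this case the exceptional curves $R_1,\dots,R_8$ span a sublattice $A_8$ of index $3$ in $K^\perp\cong E_8$. Let $\omega_j$ be the rational combination of the $R_i$ with $\omega_j\cdot R_i=-\delta_{ij}$. Since $A_8^*/A_8\cong\bbZ/9$, the classes $\omega_3$ and $\omega_6$ lie in $K^\perp$. Both have square $-2$.

By Riemann--Roch, $-K-\omega_j$ is effective for $j=3,6$. Its image $D_j\simq L$ on $X$ has degree $1$, so it is a prime divisor. We have $D_3\neq D_6$, because $\omega_3-\omega_6\notin A_8$. The coefficients of $R_4$ and $R_5$ in $\omega_j$ add up to $3$, so $\ord_E(D_j)\geq3=\frac32A(E)$. Hence we may take $c=\frac32$.

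All points are good. This completes the proof of Theorem \ref{thm:list}.

\subsection{Proof of Theorem \ref{thm:main} in degree $1$}
\begin{lem}\label{lem:tate}
Let $X$ be as in \eqref{eq:sextic}. Either every singular point other than $O$ has type $A_n$ or $D_4$, or after a change of coordinates in $G(k)$ we have
\begin{equation}\label{eq:bad}
s\mid a_1,\qquad s\mid a_2,\qquad s^2\mid a_3,\qquad s^3\mid a_4,\qquad s^4\mid a_6.
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $X$ is singular along a curve. This curve avoids $O$, so it dominates the $(s:t)$-line. It gives a non-regular point of the generic fibre $C$. Now $C$ is an integral cubic with a smooth rational point, or an integral conic. In both cases normalisation increases $\chi(\calO_C)$ by at most $1$, so the point is rational.

The singular curve is therefore a section avoiding $O$. Along it, $x$ and $y$ are forms of degrees $2$ and $3$ in $s,t$. Translating it to $x=y=0$ gives $a_3=a_4=a_6=0$. Choose $s$ dividing $a_1^2+4a_2$. Then $y^2+a_1xy-a_2x^2$ is a square modulo $s$, and a substitution $y\mapsto y+\ell x$ gives \eqref{eq:bad}.

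Now suppose that $P$ is an isolated singular point not of type $A_n$. We may assume that its quadratic part is $y^2$. Then $a_1,a_2,a_3,a_4,a_6$ are divisible by $s,s,s^2,s^2,s^3$ respectively. For the weights $(2,2,3)$ on $(s,x,y)$, the leading part of the equation is
$$y^2=a_0x^3+\alpha sx^2+\alpha's^2x+\alpha''s^3.$$
If $a_0=0$, then $\alpha\neq0$ because the conic is smooth. If the cubic has distinct roots, $P$ has type $D_4$. Otherwise the multiple root is not $s=0$. Adding a multiple of $st$ to $x$ moves it to $x=0$. Then $\alpha'=\alpha''=0$, which gives \eqref{eq:bad}.
\end{proof}

Let $\lambda$ have weights $(1,-1)$ on $(s,t)$. Under \eqref{eq:bad}, every monomial of $a_1,a_2,a_3,a_4,a_6$ has positive weight, except for the term $st$ of $a_2$, which has weight zero.

Take a minimal equation of the given surface over $\bbK$. If its reduction has only $A_n$ and $D_4$ points, we are done. Otherwise Lemmas \ref{lem:tate} and \ref{lem:move} produce a minimal equation with reduction
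$$y^2=x^3+\alpha st\,x^2,\qquad\alpha\neq0.$$
The conic $y^2=\alpha st$ is smooth in every characteristic. Consider all integral translates for which the conic $y^2+\bar a_1y=\bar a_2$ is smooth. The forms $a_3,a_4,a_6$ cannot all vanish, since the generic fibre is smooth. As in section \ref{sec:2}, Lemma \ref{lem:attained} gives such a translate maximising
$$\mu=\min\{\val(a_3),\ \val(a_4),\ \tfrac12\val(a_6)\}.$$
We have $\mu>0$. Choose $\pi$ with $\val(\pi)=\mu$, and write $a_3=\pi b_3$, $a_4=\pi b_4$, $a_6=\pi^2b_6$. Substituting $x=\pi x'$ and $y=\pi y'$ gives the model
$$\calX\colon\quad y'^2+(a_1x'+b_3)y'=\pi x'^3+a_2x'^2+b_4x'+b_6.$$
Its special fibre has the form \eqref{eq:conicbundle}, with a smooth conic.

Changes of coordinates on this special fibre lift to the original equation. For $\SL_2$ this is clear. The substitutions $x'\mapsto x'+r$ and $y'\mapsto y'+\ell x'+c$ come from $x\mapsto x+\pi r$ and $y\mapsto y+\ell x+\pi c$. These lifts keep the reduced conic smooth and do not decrease $\mu$.

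Suppose that the special fibre could be put in the form \eqref{eq:bad}. Translation by $\lambda(\varpi)$ would then keep $a_1,a_2$ integral and the reduced conic smooth. It would also give $b_3,b_4,b_6$ positive valuation, contradicting the maximality of $\mu$. By Lemma \ref{lem:tate}, the special fibre satisfies the hypotheses of Theorem \ref{thm:list}(iii). This completes the proof of Theorem \ref{thm:main}.

\section{Proofs of the corollaries}\label{sec:cor}
\subsection{Proof of Corollary \ref{cor:numberfield}}
The surface has a smooth model away from finitely many primes. Apply Theorem \ref{thm:main} at each of these, and take a finite Galois extension containing all the resulting fields. By base change and conjugation, there is a K-semistable model at every prime of this extension. Glue these finitely many local models to the smooth one along the generic fibre. The result is projective, because $-2K$ is relatively ample.

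\subsection{Proof of Corollary \ref{cor:moduli}}
By Lemma \ref{lem:necessary} and Theorem \ref{thm:list}, the K-semistable surfaces are the cubics with only $A_1$ and $A_2$ points, and the intersections of two quadrics with only $A_1$ points. The weights in sections \ref{sec:4} and \ref{sec:3} show that all other cubics and pencils are GIT unstable. We check the converse.

Let a cubic be irreducible and unstable. All its monomials have positive weight for some $w_0\leq\dots\leq w_3$ with sum $0$. Then $w_2>0$, since otherwise $x_3$ divides the equation. The monomials $x_0^2x_j$ and $x_0x_1x_j$ have weight at most $-w_2$. So the cubic has the form \eqref{eq:cubic} with $f_2\in k[x_2,x_3]$. If $f_2$ is not a square, then $x_0x_2x_3$ has positive weight. Hence $w_1<0$ and $x_1^3$ does not occur. Whether or not $f_2$ is a square, the singular point is worse than $A_2$.

Now let $f=g=0$ have only $A_1$ points. The half-discriminant of the pencil is a binary quintic which vanishes at the singular members. A singular member $g$ is irreducible, so it is a cone over a smooth quadric surface or over a smooth conic. We compute the order of the half-discriminant of $g+\lambda f$ at $\lambda=0$.

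Suppose the vertex is the point $(1:0:0:0:0)$, and write $f=\alpha x_0^2+x_0\ell+\cdots$. The order is $1$ if $\alpha\neq0$. If $\alpha=0$, the vertex is an $A_1$ point of the surface. Then $\ell$ is not tangent to the quadric surface, and the order is $2$.

Suppose the vertex is a line. The $A_1$ condition forces $f$ to have two distinct zeros on it. Splitting off this non-degenerate binary form shows that the order is $2$.

So the quintic is non-zero and has no triple root. Some $\SL_2$-invariant of positive degree does not vanish on it, and hence the pencil is semistable.

\subsection{Proof of Corollary \ref{cor:smooth}}
\emph{Degree at most $4$.} Every point is strictly good, by Lemma \ref{lem:easy} and section \ref{sec:4}. Let $C\subset X$ be a curve, and let $T$ be the largest $t$ with $L-tC$ pseudo-effective. Theorem \ref{thm:MG} gives $T\leq\frac32$. The width $Z_t\cdot C$ is concave on $[0,T]$ and positive at $0$. Therefore $S(C)<\frac23T\leq1$. So $\beta>0$ and $X$ is K-stable.

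\emph{Points on no line, when $d=5,6$.} The blow-up of such a point is a del Pezzo surface on which $E$ is a line. Hence $L-2E$ is nef. Lemma \ref{lem:convex}(i) gives $S(E)\leq\frac53$ and $S_q\leq1$, so the point is strictly good.

\emph{Degree $5$.} Let $E$ be a line. Then $L\sim2E+M_1+M_2+M_3$, where the $M_i$ are the three disjoint lines meeting $E$. The width $Z_t\cdot E$ is $1+t$ on $[0,1]$. On $[1,2]$ it is $4-2t$, and $N_t=(t-1)\sum M_i$. Integration gives $S(E)=\frac{13}{15}$ and $S_q\leq\frac{13}{15}$. Every curve meets a line, so Lemma \ref{lem:AZ} gives $\beta>0$. Thus $X$ is K-stable.

\emph{Degree at least $6$.} These surfaces are toric, so they are not K-stable. For a toric valuation $v$, the monomial basis gives $\beta(v)=-\langle b,v\rangle$, where $b$ is the barycentre of the anticanonical polygon. For the blow-ups of $\bbP^2$ in one or two points $b\neq0$, so they are not K-semistable. For $\bbP^2$, $\bbP^1\times\bbP^1$ and the sextic, $b=0$.

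Let $X$ be one of these last three surfaces, and let $E$ be a toric divisor on or over $X$. At a fixed point $q_0\in E$ the flag is toric, and $b=0$ gives $S_{q_0}=1/r_{q_0}$. The divisors $N_t$ are invariant, so they miss every non-fixed point $q\in E$. By \eqref{eq:slice},
$$S_q\leq1/r_{q_0}\leq1,$$
and the first inequality is strict if $N_t$ passes through $q_0$ for an interval of $t$. Thus $S_q<1$ in each of the following cases:
\begin{itemize}
\item[(a)] $E$ comes from a weighted blow-up with unequal weights, since then some $r_{q_0}>1$;
\item[(b)] $E$ comes from the blow-up of a fixed point of $\bbP^1\times\bbP^1$ or of the sextic, since the adjacent boundary curves lie in $N_t$ for $2<t<4$;
\item[(c)] $E$ is a line of the sextic, since the adjacent lines lie in $N_t$ for $1<t<2$.
\end{itemize}

Let $v$ be a divisorial valuation which is not toric for any toric structure. We show that $\beta(v)>0$. Choose a point $P$ of its centre and, if the centre is a curve, a branch at $P$. On the sextic we may assume that $P$ lies on a line, as the other points are strictly good. On $\bbP^1\times\bbP^1$, choose the torus to fix $P$. On $\bbP^2$, choose it to fix both $P$ and the tangent direction of $v$ or of the branch.

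The orders of the monomials along $v$, or along the branch, determine a toric divisor $E$. By our choices it is of type (a), (b) or (c). The centre of $v$ on $Y$ contains a non-fixed point of $E$. Lemma \ref{lem:AZ} gives $\beta(v)>0$. By Lemma \ref{lem:valuative}(ii), $X$ is K-polystable. This completes the proof.

\end{document}
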